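\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Conj}[Theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Nota}[Theo]{Notation}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}

\title{Intersections of simple closed geodesics on hyperbolic surfaces and a sharp collar inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how short two simple closed geodesics on a hyperbolic surface can be if they intersect $n$ times. Gauglhofer and Parlier asked this question and answered it for $n\leq 3$. We answer it for every $n$, and show that the extremal surface is unique and is a once-punctured torus. This follows from a sharp version, for $n$ intersections, of the classical inequality $\sinh(l(\alpha)/2)\sinh(l(\beta)/2)\geq 1$. For large $n$, the same inequality holds for closed geodesics which are not simple. The proof uses a decomposition of curves into segments, as do Boulanger and Pasquinelli on translation surfaces.
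\end{abstract}

\section{Introduction}

For an integer $n\geq 1$, consider the quantity
\[
L_n:=\inf_{X,\alpha,\beta}\ \max\big(l(\alpha),l(\beta)\big),
\]
where $X$ is a hyperbolic surface, $\alpha$ and $\beta$ are simple closed geodesics on $X$ with geometric intersection number $i(\alpha,\beta)=n$, and $l(\cdot)$ is the length. All our surfaces are complete, connected, orientable and of finite topological type. Cusps and funnels are allowed, so that surfaces with geodesic boundary are covered as well.

The value of $L_1$ comes from the collar lemma (see \cite{Kee74} and \cite[Chapter 4]{Bus92}), by which two intersecting simple closed geodesics satisfy
\begin{equation}\label{eq:classical}
\sinh\frac{l(\alpha)}2\,\sinh\frac{l(\beta)}2\geq 1 .
\end{equation}
The problem of finding $L_n$ in general was posed by Gauglhofer and Parlier \cite{GP07}. They proved that the infimum is attained, and they computed it for $n\leq 3$, where the extremal surface is a once-punctured torus. As far as we know, neither $L_n$ nor the extremal surface has been determined for any $n\geq 4$. Lower bounds which are not sharp can be obtained by applying the collar lemma at each intersection, or by combining Minsky's inequality \cite{Min93} with a comparison between extremal and hyperbolic lengths such as \cite{Mas85}.

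Two neighbouring questions have received more attention. The minimal length of one closed geodesic with $k$ self-intersections was estimated by Basmajian \cite{Bas13} and by Shen and Wang \cite{SW22}, and computed for large $k$ by Basmajian, Parlier and Vo \cite{BPV22}, see also \cite{She23}. On a fixed surface, the best bound for the intersection by the product of the lengths is studied in \cite{MM14,Tor23}, and it is computed for a large family of translation surfaces by Boulanger and Pasquinelli \cite{BP24}.

Our first goal is to solve the problem of Gauglhofer and Parlier. Let
\begin{equation}\label{eq:Kn}
K_n:=\min_{x>0}\Big(\coth^2x\,\cosh^2\frac{nx}2-1\Big).
\end{equation}
The minimum is attained at a single point $x_n$. We denote by $X_n$ the once-punctured torus with Fenchel--Nielsen length $2x_n$, and with twist $0$ if $n$ is even and a half twist if $n$ is odd. It carries two simple closed geodesics $\alpha_n$ and $\beta_n$ of the same length which differ by $n$ Dehn twists (Definition \ref{def:extremal}).

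\begin{Cor}\label{cor:Ln}
For every $n\geq 1$, we have
\[
L_n=2\arccosh\Big(\min_{x>0}\ \coth x\,\cosh\frac{nx}{2}\Big),
\]
and $(X_n,\alpha_n,\beta_n)$ is the only extremal configuration, up to isometry. Moreover, two simple closed geodesics intersecting $n$ times have total length at least $2L_n$.
\end{Cor}

For $n\leq 3$ these are the values of \cite{GP07}. The first new value is given by $\cosh^2(L_4/2)=\big(\frac{1+\sqrt5}2\big)^5$. We deduce Corollary \ref{cor:Ln} from a stronger statement, which is the sharp form of \eqref{eq:classical} for $n$ intersections.

\begin{Theo}\label{theo:main}
Let $\alpha$ and $\beta$ be simple closed geodesics on a hyperbolic surface $X$, with $i(\alpha,\beta)=n\geq2$. Then
\begin{equation}\label{eq:main}
\sinh\frac{l(\alpha)}2\,\sinh\frac{l(\beta)}2\ \geq\ K_n .
\end{equation}
Equality holds if and only if $(X,\alpha,\beta)$ is isometric to $(X_n,\alpha_n,\beta_n)$.
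\end{Theo}

The growth of $K_n$ is governed by the Laplace limit constant
\[
\lambda:=\max_{u>0}\frac{u}{\cosh u}=0.6627\ldots
\]

\begin{Cor}\label{cor:laplace}
Any two simple closed geodesics on a hyperbolic surface satisfy
\[
i(\alpha,\beta)<2\lambda\,\sqrt{\sinh\frac{l(\alpha)}2\,\sinh\frac{l(\beta)}2},
\]
and the constant $2\lambda$ is optimal. Furthermore, $L_n=2\log(n/\lambda)+O(n^{-2})$.
\end{Cor}

We cut the curves into segments, as is done in \cite{BP24}. There, two geodesics are cut along the sides of a collection of polygons. Segments which account for a definite length are separated from short ones, the short segments running inside a cylinder are treated together, and the intersections are bounded by a product with one factor for each curve. We have no polygons, since the surface is unknown, and so we cut each curve along the other. The shortest segment determines a one-holed torus. Segments which leave this torus are long, so there are few of them. The other segments run side by side in a single band, and the intersections between the two bands are again bounded by a product. For this last step we use the length-area argument behind Minsky's inequality. This reduces Theorem \ref{theo:main} to once-punctured tori, where we cut both curves along a systole.

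\subsection{Geodesics which are not simple}

Our second goal is to remove the assumption of simplicity. Intersections are now counted with multiplicity.

\begin{Theo}\label{theo:nonsimple}
There is a universal constant $n_0$ such that Theorem \ref{theo:main}, including its equality case, holds for any two distinct primitive closed geodesics with $i(\alpha,\beta)=n\geq n_0$.
\end{Theo}

Here the curves are cut along the boundary of the thin part. The distinction between arcs which cross a collar and arcs which turn back is the one used for self-intersections in \cite{BPV22,SW22}.

\subsection{Additional comments}

\paragraph{Closed surfaces.}
On a closed surface the inequality \eqref{eq:main} is strict, but $K_n$ is still the best constant in every genus $g\geq2$. Indeed, one can open the cusp of $X_n$ into an arbitrarily short geodesic and attach a surface of genus $g-1$ along it.

\paragraph{On the primitivity assumption.}
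Consider a once-punctured torus with two simple closed geodesics $\alpha$ and $\gamma$ meeting once, orthogonally, and let $l(\gamma)=2x$. If $\beta$ runs $n$ times along $\gamma$, the left-hand side of \eqref{eq:main} is $\sinh(nx)/\sinh x$, which tends to $n$ as $x\to0$. The quadratic growth of $K_n$ therefore fails for multiples of curves.

\paragraph{Small intersection numbers.}
We have not computed $n_0$, and our proof of Theorem \ref{theo:nonsimple} says nothing about small $n$. We leave open the following.

\begin{Conj}
Theorem \ref{theo:nonsimple} holds with $n_0=2$.
\end{Conj}

\subsection{Organisation of the paper}
Section \ref{sec:prelim} collects facts on collars, on one-holed tori and on the constants $K_n$. Section \ref{sec:general} deals with pairs of curves which are not contained in a one-holed torus. Section \ref{sec:torus} deals with the remaining pairs, and completes the proof of Theorem \ref{theo:main} and of its corollaries. Theorem \ref{theo:nonsimple} is proven in Section \ref{sec:nonsimple}.

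\section{Preliminaries on collars and one-holed tori}\label{sec:prelim}

\begin{Nota}
For a closed geodesic $\delta$ we write $S(\delta)=\sinh(l(\delta)/2)$. For $t>0$ we define $w(t)$ by $\sinh w(t)\sinh t=1$. Equivalently,
\[
\cosh w(t)=\coth t,\qquad \tanh w(t)=\frac1{\cosh t},\qquad w(t)=\log\coth\frac t2 .
\]
\end{Nota}

We will often use that
\begin{equation}\label{eq:sinh}
\sinh z\geq 0.9\,z^2\qquad\text{for all }z\geq0.
\end{equation}
Indeed, $\sinh z/z^2$ is minimal at the root $z=1.915\ldots$ of $z=2\tanh z$, where its value is $0.905\ldots$

\subsection{Collars}

Cutting $X$ along a simple closed geodesic $\delta$ gives a surface with two boundary components, the two \emph{sides} of $\delta$. An arc of this surface with endpoints on the boundary is \emph{essential} if it cannot be homotoped into the boundary relative to its endpoints. A geodesic arc transverse to the boundary is essential. An essential arc is homotopic, with sliding endpoints, to a unique shortest arc, its \emph{orthogeodesic}. The next lemma is classical, see \cite{Bus92,Ada98,Par05a}.

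\begin{Lem}\label{lem:collar}
Let $l(\delta)=2t$. Every essential arc has length at least $2w(t)$. If its endpoints are on the same side of $\delta$, it has length at least $2w(t/2)$.
\end{Lem}

\begin{proof}
The first statement is the collar lemma. For the second, a shortest essential arc from a given side to itself is a simple orthogeodesic, say of length $d$. Together with this side it spans a pair of pants. One of the two arcs of $\delta$ between its endpoints has length $t'\leq t$. The corresponding part of the pair of pants consists of two right-angled pentagons, and $\sinh(d/2)\sinh(t'/2)=\cosh(l'/2)\geq1$, where $l'\geq0$ is the length of the other boundary component of that part.
\end{proof}

The analogous statement for a cusp is that its horocyclic neighbourhood of area $4$ is embedded \cite{Ada98}.

\subsection{One-holed tori}\label{sec:tori}

A \emph{one-holed torus} is a hyperbolic surface $T$ of genus one with either one geodesic boundary component, of length $4y>0$, or one cusp, in which case we set $y=0$. The simple closed geodesics in its interior are non-separating. They correspond to primitive homology classes up to sign, and their geometric intersection is the absolute value of their algebraic intersection.

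Let $\gamma$ be such a geodesic, of length $2x$. Cutting $T$ along $\gamma$ gives a pair of pants. Let $2h$ be the length of the simple orthogeodesic joining the two sides of $\gamma$. The formula for right-angled hexagons gives
\begin{equation}\label{eq:pants}
\sinh h\,\sinh x=\cosh y,\qquad \cosh \operatorname{dist}(\gamma,\partial T)=\coth x\,\coth y\quad(y>0).
\end{equation}

Let $\delta$ be a simple closed geodesic of $T$ with $i(\delta,\gamma)=q\geq1$. It crosses $\gamma$ always in the same direction, so $\gamma$ cuts it into $q$ segments which are all homotopic to this orthogeodesic. Hence $\delta$ is homotopic to a path which alternates between $q$ copies of the orthogeodesic and $q$ arcs along $\gamma$, of signed lengths $2v_1,\dots,2v_q$. Here $v_j\in\tau+x\mathbb Z$, where $2\tau$ is the signed distance along $\gamma$ between the feet of the orthogeodesic, that is, the Fenchel--Nielsen twist. Computing the holonomy of this path, we get
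\begin{equation}\label{eq:trace}
2\cosh\frac{l(\delta)}2=\operatorname{tr}\prod_{j=1}^q
\begin{pmatrix}\cosh h&\sinh h\\ \sinh h&\cosh h\end{pmatrix}
\begin{pmatrix}e^{v_j}&0\\0&e^{-v_j}\end{pmatrix}.
\end{equation}
We call $v=(v_1+\dots+v_q)/q$ the \emph{twist} of $\delta$, and we say that $\delta$ is of \emph{type} $(q,v)$. There is a curve of type $(1,v)$ for every $v\in\tau+x\mathbb Z$. In the homology basis formed by the curve of type $(1,\tau)$ and by $\gamma$, the coordinates of $\delta$ are $q$ and $q(v-\tau)/x$. Consequently, curves $\alpha$ and $\beta$ of types $(p,u)$ and $(q,v)$ satisfy
\begin{equation}\label{eq:int}
i(\alpha,\beta)=\frac{pq\,|u-v|}{x}.
\end{equation}

\begin{Lem}\label{lem:types}
Let $f(v)=\arccosh(\cosh h\cosh v)$. A curve $\delta$ of type $(q,v)$ satisfies $l(\delta)\geq2qf(v)$, with equality if $q=1$. If $q=2$, then
\[
\cosh\frac{l(\delta)}2\geq\cosh^2h\,\cosh2v+\sinh^2h\,\cosh x .
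\]
\end{Lem}

\begin{proof}
Consider one of the $q$ segments of $\delta$, starting at signed distance $-s$ from the first foot of the orthogeodesic and ending at signed distance $s'$ from the second. Its length $d$ satisfies
\begin{align*}
\cosh d&=\cosh2h\cosh s\cosh s'+\sinh s\sinh s'\\
&=\cosh^2h\cosh(s+s')+\sinh^2h\cosh(s-s')\geq\cosh\Big(2f\Big(\frac{s+s'}2\Big)\Big).
\end{align*}
The numbers $s+s'$ add up to $2qv$ and $f$ is convex, so $l(\delta)\geq 2qf(v)$. The statements for $q=1$ and $q=2$ follow from \eqref{eq:trace}. For $q=2$ it gives $\cosh(l(\delta)/2)=\cosh^2h\cosh2v+\sinh^2h\cosh(v_1-v_2)$, and $|v_1-v_2|\geq x$ because $\delta$ is primitive.
\end{proof}

\subsection{The constants $K_n$}

The logarithmic derivative of $\coth x\cosh(nx/2)$ is $\frac n2\tanh\frac{nx}2-\frac{2}{\sinh 2x}$, which is increasing. So the minimum in \eqref{eq:Kn} is attained at a single point $x_n$, and $u=nx_n/2$ satisfies
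\begin{equation}\label{eq:crit}
u\tanh u=\frac{2x_n}{\sinh2x_n}.
\end{equation}
One finds $K_1=1$ and $K_2=3$.

\begin{Def}\label{def:extremal}
The surface $X_n$ is the one-holed torus with $y=0$, $x=x_n$ and $\tau=nx_n/2$. The curves $\alpha_n$ and $\beta_n$ are those of types $(1,nx_n/2)$ and $(1,-nx_n/2)$.
\end{Def}

When $y=0$ we have $\cosh h=\coth x$. So \eqref{eq:int} and Lemma \ref{lem:types} give $i(\alpha_n,\beta_n)=n$ and $S(\alpha_n)=S(\beta_n)=\sqrt{K_n}$.

\begin{Lem}\label{lem:Kn}
\begin{enumerate}
\item We have $K_n<0.57n^2+1.19+2.1/n^2$. In particular $K_3<6.56$, $K_n<n^2$ for $n\geq2$, $K_n<6.1(n-1)$ for $2\leq n\leq9$, and
\[
\frac{K_n}{n^2}<0.621\ \ (n\geq5),\qquad \frac{K_n}{n^2}<0.596\ \ (n\geq7),\qquad \frac{K_n}{n^2}<0.583\ \ (n\geq10).
\]
\item We have $\dfrac{n^2}{4\lambda^2}<K_n\leq\dfrac{n^2}{4\lambda^2}+O(1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Taking $x=2u/n$ in \eqref{eq:Kn} and using $\coth x\leq 1/x+x/3$, we get for every $u>0$
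\[
K_n\leq\cosh^2u\,\Big(\frac{n^2}{4u^2}+\frac23+\frac{4u^2}{9n^2}\Big)-1 .
\]
The choice $u=1.2$ gives part 1. The value of $u$ which realises $\lambda$ gives the upper bound in part 2.

The lower bound is clear for $n=1$. Let $n\geq2$ and $u=nx_n/2\geq x_n$. Then $\tanh^2u>1/3$. Otherwise $u<0.66$, so the left-hand side of \eqref{eq:crit} would be less than $0.4$ and the right-hand side more than $0.7$. Since $1/\sinh^2x>1/x^2-1/3$, we obtain
\[
K_n=\sinh^2u+\frac{\cosh^2u}{\sinh^2x_n}>\frac{\cosh^2u}{x_n^2}=\frac{n^2\cosh^2u}{4u^2}\geq\frac{n^2}{4\lambda^2}.\qedhere
\]
\end{proof}

\section{Pairs which are not contained in a one-holed torus}\label{sec:general}

In this section we prove:

\begin{Prop}\label{prop:general}
Let $\alpha$ and $\beta$ be simple closed geodesics on $X$ with $i(\alpha,\beta)=n\geq2$. If no one-holed torus $T\subset X$ contains $\alpha\cup\beta$, then $S(\alpha)S(\beta)>K_n$.
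\end{Prop}

\subsection{Outline of the proof}
Until the end of the section, $\alpha$ and $\beta$ are as in the proposition and we assume for contradiction that
\begin{equation}\label{eq:hyp}
P:=S(\alpha)S(\beta)\leq K_n .
\end{equation}
The intersection points cut each curve into $n$ \emph{segments}. We regard the segments of $\beta$ as disjoint essential arcs of the surface cut along $\alpha$, and conversely. In \S\ref{sec:lengths} we show that more than eight ninths of the segments of each curve are parallel to each other. In \S\ref{sec:intersections} we bound the number of rectangles formed by these two families. The two estimates are incompatible.

\subsection{Study of the lengths}\label{sec:lengths}

Among the orthogeodesics of the segments of $\beta$, choose a shortest one and let $2D$ be its length. Every segment of $\beta$ has length at least $2D$.

\begin{Lem}\label{lem:D}
We have $D<1$, and $D<1/2$ if $n\geq10$. The chosen orthogeodesic joins the two sides of $\alpha$.
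\end{Lem}

\begin{proof}
By Lemma \ref{lem:collar}, $S(\alpha)\geq1/\sinh D$. Since $l(\beta)\geq2nD$, we have
\[
P\geq\frac{\sinh nD}{\sinh D}\geq e^{(n-1)D}.
\]
If $D\geq1$, this gives $P\geq2\cosh1>K_2$ for $n=2$, and $P\geq e^{n-1}>K_n$ for $n\geq3$. If $D\geq1/2$ and $n\geq10$, it gives $P\geq e^{(n-1)/2}>0.583n^2>K_n$. This proves the bounds on $D$.

Suppose that the orthogeodesic has both endpoints on the same side, and let $z=w(l(\alpha)/4)$. Then $z\leq D<1$ by Lemma \ref{lem:collar}, so $\sinh z<1.18z$. As $S(\alpha)=2\cosh z/\sinh^2z$, we deduce from \eqref{eq:sinh} that
\[
P\geq\frac{2\sinh nz}{\sinh^2z}\geq\frac{1.8}{1.18^2}\,n^2>K_n,
\]
which contradicts \eqref{eq:hyp}.
\end{proof}

It follows that $\alpha$ and the chosen orthogeodesic span a one-holed torus $T\subset X$. By assumption $\beta\not\subset T$, so $T$ has a geodesic boundary and $\beta$ crosses it.

\begin{Nota}
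We write $l(\partial T)=4y$ and $\mu=\cosh y$. A segment of $\beta$ is \emph{inner} if it is contained in $T$, and \emph{outer} otherwise. We denote by $r\geq1$ the number of outer segments. Exchanging the roles of $\alpha$ and $\beta$, we define in the same way $D'$, $T'$, $y'$, $\mu'$, $r'$, and the inner and outer segments of $\alpha$.
\end{Nota}

By \eqref{eq:pants}, we have
\begin{equation}\label{eq:mu}
S(\alpha)\sinh D=\mu,\qquad S(\beta)\sinh D'=\mu'.
\end{equation}

\begin{Lem}[Inner and outer segments]\label{lem:segments}
\begin{enumerate}
\item Every inner segment of $\beta$ joins the two sides of $\alpha$.
\item Every outer segment of $\beta$ has length more than $4/\mu$.
\end{enumerate}
\end{Lem}

\begin{proof}
1. Let $\alpha^+$ and $\alpha^-$ be the sides of $\alpha$, and suppose that an inner segment goes from $\alpha^+$ to $\alpha^+$. In the pair of pants obtained by cutting $T$ along $\alpha$, it cuts off an annulus having $\alpha^-$ as a boundary component. Each side of $\alpha$ carries $n$ endpoints, so some segment goes from $\alpha^-$ to $\alpha^-$. It is disjoint from the first one, hence it stays in the annulus. It is therefore not essential, which is absurd.

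2. An outer segment contains two arcs between $\alpha$ and $\partial T$. Each of them is longer than $w(y)$, by \eqref{eq:pants}. It also contains an arc outside $T$ with both endpoints on $\partial T$, whose length is at least $2w(y)$ by Lemma \ref{lem:collar}. Finally, $w(y)>\tanh w(y)=1/\mu$.
\end{proof}

Outer segments can only be short if $\mu$ is large, and then $\alpha$ is long by \eqref{eq:mu}. In the product $P$ these two effects cancel, and we obtain:

\begin{Lem}\label{lem:few}
We have $n\geq10$, $r<n/9$ and $r'<n/9$.
\end{Lem}

\begin{proof}
An outer segment has length at least $\max(2D,4/\mu)$. Hence, for every real number $k\in[0,r]$,
\[
\frac{l(\beta)}2\geq(n-k)D+\frac{2k}\mu\geq\sqrt{\frac{8k(n-k)D}{\mu}} .
\]
Using \eqref{eq:sinh}, \eqref{eq:mu} and $D<1$, we get
\[
K_n\geq P\geq 7.2\,k(n-k)\frac{D}{\sinh D}\geq6.1\,k(n-k).
\]
With $k=1$, Lemma \ref{lem:Kn} gives $n\geq10$. If $r\geq n/9$, then $k=n/9$ gives $K_n>0.6n^2$, contradicting the same lemma. The bound on $r'$ follows by symmetry.
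\end{proof}

We also need to know that the two tori cannot both have a short boundary.

\begin{Lem}\label{lem:mumu}
We have $\mu\mu'>3$.
\end{Lem}

\begin{proof}
The geodesic $\partial T$ crosses $\beta$, so it meets the interior of $T'$. Being separating, it is not contained in this interior. Thus $\partial T\cap T'$ is a non-empty union of simple essential arcs of $T'$. Such an arc meets some closed curve of $T'$ exactly once, whereas $\partial T$ meets every closed curve an even number of times. So there are at least two such arcs, and $\partial T'$ cuts $\partial T$ into at least four arcs.

As $\partial T'$ is separating, each of these arcs returns to the side of $\partial T'$ from which it starts. Lemma \ref{lem:collar} gives $4y\geq8w(y')$, that is $\mu\geq\cosh2w(y')=1+2/(\mu'^2-1)$. Therefore
\[
\mu\mu'\geq\mu'+\frac{2\mu'}{\mu'^2-1}>1+(\mu'-1)+\frac1{\mu'-1}\geq3.\qedhere
\]
\end{proof}

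\subsection{Study of the intersections}\label{sec:intersections}

A \emph{rectangle} is a component of $X\setminus(\alpha\cup\beta)$ which is a disc with four sides. Two opposite sides are segments of $\alpha$, and the other two are segments of $\beta$.

By Lemma \ref{lem:segments}, the curve $\alpha$ and the $n-r$ inner segments of $\beta$ cut $T$ into an annulus around $\partial T$ and $n-r-1$ quadrilaterals. No outer segment enters these quadrilaterals, since it could not leave them. They are therefore rectangles. We call them the \emph{band} of $T$, and we define the band of $T'$ similarly. Let $m$ be the number of rectangles which belong to both bands.

\begin{Lem}\label{lem:lower}
We have $m\geq n-r-r'$.
\end{Lem}

\begin{proof}
A rectangle contained in $T'$ belongs to the band of $T'$. Any other rectangle is crossed by $\partial T'$. This geodesic is disjoint from $\beta$ and forms no bigon with $\alpha$, so it crosses both sides of the rectangle which lie on $\alpha$. These two sides are then outer segments of $\alpha$.

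Consider the graph whose vertices are the $r'$ outer segments of $\alpha$, and whose edges are the rectangles which are not in the band of $T'$. The rectangles of a cycle would form a compact annulus bounded by sides of $\beta$, and there is no hyperbolic annulus with geodesic boundary. So the graph is a forest, and has at most $r'-1$ edges. Hence $m\geq(n-r-1)-(r'-1)$.
\end{proof}

\begin{Lem}\label{lem:upper}
We have $m\leq\dfrac{\pi}{2\sqrt{DD'}}$.
\end{Lem}

\begin{proof}
Each rectangle $Q$ is conformally equivalent to a Euclidean rectangle in which the sides on $\alpha$ have length $M(Q)$ and the sides on $\beta$ have length $1$. We use the length-area inequality \cite[Chapter 4]{Ahl73}: if, in some conformal metric, all paths in $Q$ between the two sides on $\alpha$ have length at least $d$, then $Q$ has area at least $d^2M(Q)$.

The band of $T$ lifts to a row of disjoint rectangles in the upper half-plane, between two lifts of $\alpha$ at distance $2D$. We may take these lifts to be $|z|=1$ and $|z|=e^{2D}$. The logarithm maps the region between them to a Euclidean rectangle of area $2\pi D$, in which the two lifts become opposite sides at distance $2D$. Summing over the band of $T$, we get $\sum M(Q)\leq\pi/(2D)$. In the same way, summing over the band of $T'$, we get $\sum1/M(Q)\leq\pi/(2D')$. We conclude by applying the Cauchy--Schwarz inequality to the $m$ common rectangles.
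\end{proof}

\subsection{Proof of Proposition \ref{prop:general}}
By Lemmas \ref{lem:few} and \ref{lem:lower}, we have $n\geq10$ and $m>7n/9$. By Lemma \ref{lem:D}, $D$ and $D'$ are less than $1/2$, so $\sinh D<1.05D$ and $\sinh D'<1.05D'$. Combining Lemma \ref{lem:upper} with \eqref{eq:mu} and with Lemmas \ref{lem:mumu} and \ref{lem:Kn}, we obtain
\[
m\leq1.05\,\frac\pi2\sqrt{\frac{P}{\mu\mu'}}<1.05\,\frac\pi2\sqrt{\frac{0.583}{3}}\;n<0.73\,n .
\]
This is a contradiction.\qed

\section{The case of one-holed tori}\label{sec:torus}

We now assume that $\alpha$ and $\beta$ lie in a one-holed torus $T$, with $i(\alpha,\beta)=n\geq2$, and we keep the notation $P=S(\alpha)S(\beta)$.

Suppose first that $T$ has a geodesic boundary. Take $\gamma=\alpha$ in \S\ref{sec:tori} and decrease $y$ to $0$, keeping $x$ and $\tau$ fixed. Then $h$ decreases by \eqref{eq:pants}, so $l(\beta)$ strictly decreases by \eqref{eq:trace}, while $l(\alpha)$ does not change. (This is a simple instance of the shortening of a boundary component, see \cite{Par05b}.) It is therefore enough to consider once-punctured tori, and only these can give equality. For the rest of the section we assume $y=0$, and we write $\rho=\cosh h=\coth x$.

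\begin{Def}
The pair $(\alpha,\beta)$ is a \emph{twist pair} if some simple closed geodesic of $T$ meets each of $\alpha$ and $\beta$ exactly once.
\end{Def}

\subsection{Twist pairs}

\begin{Prop}\label{prop:twist}
A twist pair satisfies $P\geq K_n$, with equality only if $(T,\alpha,\beta)$ is isometric to $(X_n,\alpha_n,\beta_n)$.
\end{Prop}

\begin{proof}
Let $\gamma$, of length $2x$, meet both curves once. By \eqref{eq:int}, up to exchanging the curves, their types are $(1,u)$ and $(1,-v)$ with $u+v=nx$. Setting $k=1-2\tanh^2x$, Lemma \ref{lem:types} gives
\begin{equation}\label{eq:S1}
S(\alpha)^2=\rho^2\cosh^2u-1=\frac{\rho^2}2(\cosh2u+k)=\sinh^2u+\frac{\cosh^2u}{\sinh^2x},
\end{equation}
and similarly for $\beta$. With $U=\cosh nx$ and $V=\cosh(u-v)$, we have
\[
(\cosh2u+k)(\cosh2v+k)=(U+k)^2+(V-1)(V+1+2kU).
\]

\textbf{Case 1: $1+kU\geq0$.} The last term is at least $(V-1)^2$. Hence
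\[
P\geq\frac{\rho^2}2(U+k)=\coth^2x\cosh^2\frac{nx}2-1\geq K_n .
\]
Equality requires $u=v$ and $x=x_n$, which is the configuration of Definition \ref{def:extremal}. Note that a reflection of $X_n$ exchanges $\alpha_n$ and $\beta_n$.

\textbf{Case 2: $1+kU<0$.} Then $\tanh^2x>1/2$, that is $e^x>1+\sqrt2$. By the last expression in \eqref{eq:S1} and the Cauchy--Schwarz inequality, $e^u=\sinh u+\cosh u\leq S(\alpha)\cosh x$. Likewise $e^v\leq S(\beta)\cosh x$. Thus
\[
P\geq\frac{e^{nx}}{\cosh^2x}=(1+\tanh x)^2e^{(n-2)x}>\frac{(1+\sqrt2)^n}2 .
\]
For $n\geq3$ this exceeds $K_n$, by Lemma \ref{lem:Kn}. For $n=2$, the condition $1+kU<0$ reads $\tanh^4x+\tanh^2x>1$. It implies $\tanh x>3/4$, so that $P>49/16>K_2$.
\end{proof}

\subsection{The other pairs}

We now take for $\gamma$ a shortest simple closed geodesic of $T$. There is a curve of type $(1,v)$ with $|v|\leq x/2$, so $\cosh x\leq\coth x\cosh(x/2)$. This gives the well-known bound
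\begin{equation}\label{eq:systole}
\cosh x\leq\frac32,\qquad\text{and hence}\qquad x<0.963,\quad\rho^2\geq\frac95 .
\end{equation}
We will also use that
\begin{equation}\label{eq:xrho}
x^2\rho^3>2.185\qquad\text{and}\qquad x^2\rho^4>3 .
\end{equation}
The first function is minimal at the positive root $x=0.811\ldots$ of $\sinh2x=3x$, where its value is $2.1854\ldots$ The second decreases as long as $\sinh 2x<4x$, which covers the range \eqref{eq:systole}, and its value at $\arccosh(3/2)$ is $3.001\ldots$

\begin{Lem}\label{lem:bounds}
Let $\delta$ be a simple closed geodesic of type $(q,v)$. Then
\begin{enumerate}
\item $S(\delta)\geq0.496\,\rho\,e^{|v|}$ if $q=1$;
\item $S(\delta)\geq c_q\,q^2\rho^2e^{|v|}$ if $q\geq2$, where $c_2=0.315$ and $c_q=0.3$ for $q\geq3$;
\item $S(\delta)\geq\frac13q^2\rho^2(1+2v^2)$ if $q\geq2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $s=\sinh|v|$ and $z=\sinh f(v)$. By \eqref{eq:systole},
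\[
z^2=\rho^2\cosh^2v-1\geq\rho^2\Big(\frac49+s^2\Big)=\rho^2\Big(\frac49\cosh^2v+\frac59\sinh^2v\Big).
\]
By the Cauchy--Schwarz inequality, the right-hand side is at least $\frac{20}{81}\rho^2e^{2|v|}$. This proves part 1.

If $q=2$, Lemma \ref{lem:types} gives $\cosh(l(\delta)/2)\geq\rho^2(\cosh2v+1/\cosh x)\geq\rho^2(\frac53+2s^2)$. Hence
\begin{equation}\label{eq:q2}
S(\delta)\geq\rho^2\sqrt{\Big(\frac53+2s^2\Big)^2-\frac{25}{81}}\geq q^2\rho^2(0.392+0.5s^2).
\end{equation}
If $q\geq3$, then $f(v)\geq\arccosh\rho>0.8$, and $\sinh t/t^2$ is increasing for $t\geq2$. So Lemma \ref{lem:types} gives $S(\delta)\geq\frac{q^2}9\sinh3f(v)$. Since $\sinh3f(v)=4z^3+3z\geq4\sqrt3\,z^2$, we obtain
\begin{equation}\label{eq:q3}
S(\delta)\geq q^2\rho^2(0.342+0.769s^2).
\end{equation}

We have $e^{|v|}\leq1+s+s^2/2$, and the polynomials
\[
0.077-0.315s+0.3425s^2\qquad\text{and}\qquad0.042-0.3s+0.619s^2
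\]
have negative discriminant. Thus \eqref{eq:q2} and \eqref{eq:q3} imply part 2. Part 3 is immediate from \eqref{eq:q3} when $q\geq3$. When $q=2$, it follows from \eqref{eq:q2} and $s^2\geq v^2+v^4/3$, because $0.392-\frac13+\frac16(v^4-v^2)\geq0.392-\frac13-\frac1{24}>0$.
\end{proof}

\begin{Prop}\label{prop:other}
If $(\alpha,\beta)$ is not a twist pair, then $P>K_n$.
\end{Prop}

\begin{proof}
In a suitable homology basis we have $\alpha=(1,0)$ and $\beta=(j,n)$, with $j$ prime to $n$. If $j=kn\pm1$ for an integer $k$, the curve $(k,1)$ meets both $\alpha$ and $\beta$ once. So $j\not\equiv\pm1\pmod n$, which forces $n=5$ or $n\geq7$. By Lemma \ref{lem:Kn}, it is enough to show that $P\geq0.621n^2$, or that $P\geq0.596n^2$ when $n\geq7$.

Let $p=i(\alpha,\gamma)$ and $q=i(\beta,\gamma)$. We may assume $p\leq q$. When $p\geq 1$, we denote the twists of $\alpha$ and $\beta$ by $u$ and $v$, and we set $t=nx/(pq)$. By \eqref{eq:int}, $|u|+|v|\geq t$.

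\textbf{Case 1: $p=0$.} Then $\alpha=\gamma$ and $q=n$. Part 3 of Lemma \ref{lem:bounds} gives
\[
P\geq\frac{n^2}3\rho^2\sinh x=\frac{n^2}3\Big(\sinh x+\frac1{\sinh x}\Big)\geq\frac23n^2 .
\]

\textbf{Case 2: $p\geq2$.} We have $(1+2u^2)(1+2v^2)\geq2(|u|+|v|)^2$. So part 3 of Lemma \ref{lem:bounds} and \eqref{eq:xrho} give
\[
P\geq\frac29p^2q^2\rho^4t^2=\frac29x^2\rho^4n^2>\frac23n^2 .
\]

\textbf{Case 3: $p=1$.} Then $q\geq2$, since $(\alpha,\beta)$ is not a twist pair. Parts 1 and 2 of Lemma \ref{lem:bounds} and \eqref{eq:xrho} give
\[
P\geq0.496\,c_q\,q^2\rho^3e^t=0.496\,c_q\,x^2\rho^3\,\frac{e^t}{t^2}\,n^2>1.083\,c_q\,\frac{e^t}{t^2}\,n^2 .
\]
We always have $e^t/t^2\geq e^2/4>1.847$. Hence $P>0.63n^2$ if $q=2$, and $P>0.6n^2$ if $q\geq3$. The only case left is $n=5$ and $q\geq3$. There $t\leq5x/3<1.605$, so $e^t/t^2>1.93$ and $P>0.627n^2$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main} and of its corollaries}

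\begin{proof}[Proof of Theorem \ref{theo:main}]
If $\alpha\cup\beta$ is not contained in a one-holed torus, Proposition \ref{prop:general} gives a strict inequality. Otherwise, \eqref{eq:main} follows from the reduction at the beginning of this section and from Propositions \ref{prop:twist} and \ref{prop:other}. In case of equality the torus has a cusp, so it is the whole of $X$, and Proposition \ref{prop:twist} identifies the configuration. Conversely, we have seen that $(X_n,\alpha_n,\beta_n)$ achieves equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ln}]
By Theorem \ref{theo:main}, or by \eqref{eq:classical} if $n=1$, and by concavity of $\log\sinh$,
\[
\sinh^2\frac{l(\alpha)+l(\beta)}4\geq S(\alpha)S(\beta)\geq K_n .
\]
Hence $\max(l(\alpha),l(\beta))\geq\frac12(l(\alpha)+l(\beta))\geq2\arcsinh\sqrt{K_n}$, with equality for $(\alpha_n,\beta_n)$. This is the stated value. For $n\geq2$, uniqueness is part of Theorem \ref{theo:main}.

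For $n=1$, the two curves span a one-holed torus, and we take $\gamma=\alpha$ in \S\ref{sec:tori}. If $\beta$ has twist $v$, then $S(\alpha)S(\beta)\geq\sinh x\sinh h=\cosh y$, with equality only if $v=0$. So an extremal configuration has $y=0$, $v=0$ and $\sinh x=1$, and these conditions determine it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:laplace}]
The inequality follows from Theorem \ref{theo:main}, from \eqref{eq:classical} and from part 2 of Lemma \ref{lem:Kn}. The same lemma gives $\sinh(L_n/2)=\sqrt{K_n}=\frac{n}{2\lambda}(1+O(n^{-2}))$. This shows that the constant is optimal, and gives the expansion of $L_n$.
\end{proof}

\section{Extension to geodesics which are not simple}\label{sec:nonsimple}

\subsection{Preliminaries: decomposition along the thin part}

In this section, a \emph{collar} is either the open $w(x)$-neighbourhood of a simple closed geodesic of length $2x\leq2\arcsinh1$, called its \emph{core}, or the open horocyclic neighbourhood of area $2$ of a cusp. We use the following standard facts, see \cite[Chapter 4]{Bus92}.
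\begin{itemize}
\item The collars are embedded and pairwise disjoint.
\item A primitive closed geodesic of length at most $2\arcsinh1$ is simple, and the only primitive closed geodesic contained in a collar is its core.
\item At points within distance $R$ of the complement of the collars, the injectivity radius is bounded below by a positive constant depending only on $R$.
\end{itemize}
Let $\alpha$ and $\beta$ be distinct primitive closed geodesics of lengths $a,b\geq1$. Two transverse geodesic arcs shorter than $\varepsilon$ have at most one intersection in the region where the injectivity radius is at least $\varepsilon$. Cutting both curves into such arcs, we see that
\begin{equation}\label{eq:thick}
\text{$\alpha$ and $\beta$ have $O_\varepsilon(ab)$ intersections in this region.}
\end{equation}

\begin{Def}
A \emph{thin segment} of a closed geodesic, other than a core, is a maximal subarc $\sigma$ contained in a collar and having length at least $1$. It is \emph{crossing} if it meets the core, and \emph{returning} otherwise. Its \emph{weight} is $\omega(\sigma)=\sqrt{\cosh(l(\sigma)/2)}$.
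\end{Def}

\subsection{Intersections and lengths of thin segments}

\begin{Lem}\label{lem:pairs}
Let $\sigma$ and $\sigma'$ be thin segments of $\alpha$ and $\beta$ respectively. Their number of intersections $|\sigma\cap\sigma'|$ is at most
\begin{enumerate}
\item $2\lambda\,\omega(\sigma)\omega(\sigma')+1$ if both are crossing;
\item $1.06\,\omega(\sigma)\omega(\sigma')+1$ if exactly one is crossing;
\item $2\,\omega(\sigma)\omega(\sigma')+2$ if both are returning.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume that they lie in the same collar. We lift them to a common lift of this collar, and we count the translates of one lift which meet the other, under the cyclic stabiliser of the lifted collar.

1. The two lifts project to intervals of the lifted core, of lengths $2u$ and $2v$, where $\omega(\sigma)^2=\coth x\cosh u$ and $\omega(\sigma')^2=\coth x\cosh v$. Lifts which meet have overlapping projections, so $|\sigma\cap\sigma'|\leq(u+v)/x+1$. Moreover,
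\[
u+v\leq2\lambda\cosh\frac{u+v}2\leq2\lambda\sqrt{\cosh u\cosh v}\leq2\lambda x\,\omega(\sigma)\omega(\sigma').
\]

2 and 3. Assume that $\sigma$ is returning. The complete geodesic containing its lift cuts off an interval $J$ of the circle at infinity, away from the fixed points of the stabiliser. Let $W$ be the length of $J$, in a coordinate where the generator of the stabiliser is a unit translation. In a cusp, $W=\omega(\sigma)^2$. If the collar has a core, at distance $d$ from the geodesic, then $\sinh(Wx)\sinh d=1$ and $\sinh w(x)=\sinh d\,\cosh(l(\sigma)/2)$. Thus
\[
\sinh(Wx)=\omega(\sigma)^2\sinh x .
\]
In both cases $W\leq\omega(\sigma)^2$. A geodesic which crosses the lift of $\sigma$ has an endpoint in $J$, and an orbit of the stabiliser has at most $W+1$ points in $J$.

If $\sigma'$ is also returning, we may assume $\omega(\sigma)\leq\omega(\sigma')$, and the bound $|\sigma\cap\sigma'|\leq2W+2$ gives part 3. If $\sigma'$ is crossing, the geodesic containing its lift has only one endpoint on the side of $J$, so $|\sigma\cap\sigma'|\leq W+1$. By \eqref{eq:sinh}, and since $x^2\cosh x\geq\sinh^2x$ for $x\leq1$, we have
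\[
\omega(\sigma)^2\omega(\sigma')^2\geq\frac{\sinh(Wx)}{\sinh x}\coth x\geq0.9\,W^2 .
\]
This gives part 2.
\end{proof}

The largest of these three constants occurs for two returning segments. It is compensated by the length needed to close up the curves.

\begin{Lem}\label{lem:closing}
Let $\sigma$ be a thin segment of a primitive closed geodesic $\alpha$.
\begin{enumerate}
\item If $\sigma$ is returning, then $l(\alpha)-l(\sigma)\geq2\log1.9$.
\item There is a universal constant $\varepsilon_0>0$ such that, if $\sigma$ is crossing and $l(\alpha)-l(\sigma)<\varepsilon_0$, then $\alpha$ is simple.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\eta$ be the arc of $\alpha$ complementary to $\sigma$.

1. The arc $\eta$ starts and ends on the same boundary component of the collar. Lifts of the collar are convex, so a lift of $\eta$ joins two distinct lifts. For a cusp, these are at distance at least $2\log2$, because the neighbourhood of area $4$ is embedded. Suppose now that the collar has a core. If $\eta$ meets it, then $l(\eta)\geq2w(x)>2\log2$. If not, we extend $\eta$ by two perpendiculars of length $w(x)$ and obtain an essential arc from one side of the core to itself. By Lemma \ref{lem:collar},
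\[
l(\eta)\geq2w(x/2)-2w(x)=2\log\Big(1+\frac1{\cosh(x/2)}\Big)>2\log1.9 .
\]

2. The signed distance $d$ to the core is strictly monotone along $\sigma$, so $\sigma$ is embedded. Any self-intersection of $\alpha$ therefore lies on $\eta$. Furthermore, $d$ varies at speed at least $\tanh|d|$, and $w(x)\geq\arcsinh1$. So a point of $\sigma$ within distance $\varepsilon_0$ of the boundary of the collar is within $O(\varepsilon_0)$ of an endpoint of $\sigma$, measured along $\sigma$. A self-intersection would thus give a geodesic loop of length $O(\varepsilon_0)$ based near the boundary of the collar. For small $\varepsilon_0$, this contradicts the lower bound on the injectivity radius.
\end{proof}

\subsection{Proof of Theorem \ref{theo:nonsimple}}

Consider a sequence of pairs of distinct primitive closed geodesics $\alpha,\beta$, on varying surfaces, with lengths $a\leq b$, with $n=i(\alpha,\beta)\to\infty$, and with $P=S(\alpha)S(\beta)\leq K_n$. By Theorem \ref{theo:main}, it suffices to show that $\alpha$ and $\beta$ are eventually simple.

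We first check that $a\to\infty$. If $a\leq2\arcsinh1$, then $\alpha$ is a core and $\beta$ crosses its collar $n$ times. Writing $z=w(a/2)\geq\arcsinh1$, we get $P\geq\sinh(nz)/\sinh z\geq e^{(n-1)z}$. If $2\arcsinh1<a\leq a_0$ for a fixed $a_0$, then $\alpha$ meets the complement of the collars, so the injectivity radius along $\alpha$ is bounded below in terms of $a_0$. Then $n=O_{a_0}(b)$ by \eqref{eq:thick}, while $P\geq\sinh(b/2)$. In both cases $P$ is exponentially large in $n$, which contradicts $P\leq K_n<n^2$ for large $n$.

The curve $\alpha$ has at most $a$ thin segments. All of them, except possibly a longest one $\sigma_0$, have length at most $a/2$. Hence
\[
\omega(\sigma_0)\leq(1+o(1))\sqrt{S(\alpha)},\qquad\sum_{\sigma\neq\sigma_0}\omega(\sigma)\leq ae^{a/8}=o\big(\sqrt{S(\alpha)}\big).
\]
The same holds for $\beta$ and a longest thin segment $\sigma_0'$. An intersection which does not lie on two thin segments is within distance $1$ of the complement of the collars. By \eqref{eq:thick}, there are $O(ab)=o(\sqrt P)$ such intersections. Summing Lemma \ref{lem:pairs} over all pairs of thin segments other than $(\sigma_0,\sigma_0')$, we obtain
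\[
n\leq|\sigma_0\cap\sigma_0'|+o(\sqrt P),
\]
where the first term is zero if one of the curves has no thin segment. On the other hand, $P\leq K_n$ and Lemma \ref{lem:Kn} give $n\geq(2\lambda-o(1))\sqrt P$. Therefore
\begin{equation}\label{eq:dominant}
|\sigma_0\cap\sigma_0'|\geq(2\lambda-o(1))\sqrt P,\qquad\text{where }2\lambda>1.32 .
\end{equation}

If exactly one of $\sigma_0$ and $\sigma_0'$ is crossing, Lemma \ref{lem:pairs} gives $|\sigma_0\cap\sigma_0'|\leq(1.06+o(1))\sqrt P$. If both are returning, Lemmas \ref{lem:pairs} and \ref{lem:closing} give $|\sigma_0\cap\sigma_0'|\leq(2/1.9+o(1))\sqrt P$. Both bounds contradict \eqref{eq:dominant}, so $\sigma_0$ and $\sigma_0'$ are eventually crossing.

By Lemma \ref{lem:pairs} and \eqref{eq:dominant}, we then have $\omega(\sigma_0)\omega(\sigma_0')\geq(1-o(1))\sqrt P$. This forces $a-l(\sigma_0)\to0$ and $b-l(\sigma_0')\to0$. By Lemma \ref{lem:closing}, both curves are eventually simple.\qed

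\end{document}
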